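\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{^{\mathsf T}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}

\title{The local law for supercritical Erd\H{o}s--R\'enyi graphs\\
without multilinear large deviation bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He, Knowles and Marcozzi proved the entrywise local semicircle law for sparse
random matrices down to expected degree $C\log N$. The key to their proof is a
family of multilinear large deviation bounds. We show that these bounds are not
needed. If the induction on the spectral scale records that the off-diagonal
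resolvent entries are small, and not merely bounded, then the quadratic form in
Schur's formula is a martingale with small increments, and the classical scalar
exponential inequality suffices. The resulting proof is short and
self-contained. It gives the full theorem, with a stronger tail bound.
\end{abstract}

\section{Introduction}

For a real symmetric $N\times N$ matrix $A$ and $\im z>0$, let
$G(z)=(A-z)^{-1}$. Let $m(z)$ be the Stieltjes transform of the semicircle law.
It satisfies $m^2+zm+1=0$ and $|m|\le1$. Throughout, we fix
\[
z=E+\ii\eta,\qquad E\in\mathbb R,\qquad N^{-1}<\eta\le 1,\qquad
M:=N\eta,\qquad 1\le q\le\sqrt N .
\]
We write $\|X\|_{\max}=\max_{i,j}|X_{ij}|$. Our subject is the main theorem
of~\cite{HKM}.

\begin{theorem}[He--Knowles--Marcozzi {\cite[Theorem 2.2]{HKM}}]\label{thm:HKM}
There is a universal constant $C_*$ such that the following holds. Let $H$ be
real symmetric, with independent centred entries on and above the diagonal
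that satisfy
\[
\E H_{ij}^2=\frac1N\quad(i\ne j),\qquad \E H_{ii}^2=O\Bigl(\frac1N\Bigr),\qquad
\E|H_{ij}|^k\le\frac1{Nq^{k-2}}\quad(\text{all } i,j \text{ and all } k\ge3).
\]
Let $A_{ij}=H_{ij}+f/N$ with $0\le f\le q$. Let $r\ge10$ and
\[
\zeta=\Bigl(\frac r{q^2}\Bigr)^{1/4}+\frac r{M^{1/6}}
+\frac r{q\log M}+\frac f{M^{1/4}} .
\]
If $t>0$ and $t\zeta\le1$, then
$\P\bigl(\|G(z)-m(z)I\|_{\max}>t\zeta\bigr)\le N^5(C_*/t)^r$.
\end{theorem}

For the Erd\H{o}s--R\'enyi graph $G(N,p)$ one has $q^2\asymp pN$ and takes
$r\asymp\log N$. The theorem then reaches $pN\ge C\log N$, which is optimal up
to the constant because of isolated vertices.

\subsection*{Previous work}

Erd\H{o}s, Knowles, Yau and Yin~\cite{EKYY} proved a local law for
$pN\gtrsim(\log N)^6$. To reach $\log N$, the proof in~\cite{HKM} establishes
four moment inequalities for linear, diagonal, bilinear and quadratic forms in
sparse random vectors. They rest on expansions over set partitions, estimates
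of Stirling numbers, an elimination algorithm on multigraphs, and decoupling.
Their essential feature is a gain of two logarithmic factors for quadratic
forms. The theorem then follows from $L^r$ estimates and a probabilistic
induction with two families of events and two regimes.

He, Wang and Zhu~\cite{HWZ} extended the local law to unbounded entries. They
too use a quadratic inequality with logarithmic gain, proved by a graph
expansion of moments. Dai, He, Wang and Zhu~\cite{DHWZ} recently derived
inequalities of this kind from moment bounds for sparse exponential chaoses.
Alt, Ducatez and Knowles~\cite{ADK} treated the critical regime
$pN\asymp\log N$. Henheik and Knowles~\cite{HK} obtained an optimal local law
in the bulk by a dynamical martingale method, which requires
$pN\ge C(\log N)^2$. To my knowledge, every earlier proof of an entrywise local
law of this strength at $pN=C\log N$ uses a quadratic inequality with
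logarithmic gain.

\subsection*{What is new}

We prove Theorem~\ref{thm:HKM} without any such inequality, in the following
stronger form.

\begin{theorem}\label{thm:main}
Let $f\ge0$. Let $A$ be real symmetric, with independent entries on and above
the diagonal that satisfy
\begin{equation}\label{eq:model}
|\E A_{ij}|\le\frac fN,\quad |A_{ij}-\E A_{ij}|\le\frac1q\quad(\text{all }i,j),
\qquad \Var A_{ij}=\frac1N\quad(i\ne j).
\end{equation}
For $r\ge1$ put
\[
\delta=\frac1q+\frac{\sqrt r}{M^{1/3}}+\frac f{M^{1/2}},\qquad
\eps=\Bigl(\frac r{q^2}\Bigr)^{1/4}+\frac{\sqrt r}{M^{1/6}}+\frac f{M^{1/4}},
\]
and suppose that
\begin{equation}\label{eq:small}
\eps\le\frac1{120},\qquad \frac r{q\log M}\le\frac1{120}.
\end{equation}
Then, with probability at least $1-8N^3e^{-r}$,
\[
\max_i|G_{ii}(z)-m(z)|\le70\eps\qquad\text{and}\qquad
\max_{i\ne j}|G_{ij}(z)|\le8\delta .
\]
\end{theorem}

For $1/N\le p\le1/2$, the adjacency matrix of $G(N,p)$ divided by
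$\sqrt{p(1-p)N}$ satisfies \eqref{eq:model} with $q=f=\sqrt{pN/(1-p)}$.

Expanding $\eps^2$, and using $r\ge1$ and $1<M\le N$, gives the relations that
we need between the parameters:
\begin{equation}\label{eq:param}
\sqrt r\,\delta+\frac{f^2}{\sqrt M}\le\eps^2,\qquad
\frac1N\le\frac1M\le\delta\le\eps^2 .
\end{equation}

\begin{proof}[Theorem~\ref{thm:main} implies Theorem~\ref{thm:HKM},
with $C_*=120$]
Taking $k$-th roots in the moment condition and letting $k\to\infty$ gives
$|H_{ij}|\le1/q$ almost surely. So \eqref{eq:model} holds. We may assume that
$\tau:=t/120\ge1$, since otherwise the claimed bound exceeds $1$.

Apply Theorem~\ref{thm:main} with $\tau r$ in place of $r$. Both quantities in
\eqref{eq:small} are then at most $\tau\zeta\le1/120$, and
$8\delta\le70\eps\le t\zeta$. Since $e^\tau\ge e\tau$ and $8e^{-r}\le1$,
\[
\P\bigl(\|G(z)-m(z)I\|_{\max}>t\zeta\bigr)\le 8N^3e^{-rt/120}
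\le N^3(120/t)^r. \qedhere
\]
\end{proof}

Thus the tail is exponential in $t$. Also, in Theorem~\ref{thm:main} the term
$r/(q\log M)$ occurs only in the hypothesis, and the off-diagonal entries obey
a smaller bound than the diagonal ones.

\subsection*{The idea and its sources}

Let $x$ be a row of $A$ without its diagonal entry, and let $B$ be the
resolvent of the complementary minor. One has to control $Bx$ and $x\T Bx$.
The induction in~\cite{HKM} supplies only $|B_{jl}|\le2$, and with this
information the quadratic form is delicate. We carry along the stronger
hypothesis $|B_{jl}|\le10\delta$ for $j\ne l$. Under \eqref{eq:small},
Bennett's inequality bounds the coordinates of $Bx$ by $4\delta$, which is
enough to reproduce the hypothesis. The same bound shows that revealing $x_j$
changes the conditional expectation of $x\T Bx$ by $O(\delta/q)$, with
conditional variance $O(\delta^2/N)$. The quadratic form therefore fluctuates
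by $O(\sqrt r\,\delta)=O(\eps^2)$, and no logarithmic gain is needed for it.
After one union bound, the rest of the proof is deterministic.

The framework of Schur's formula, stability of the equation for $m$, and
continuity in $\eta$ comes from \cite{ESY,EYY}; see \cite{BK} for an
exposition. Feeding the size of the off-diagonal entries back into the
estimates appears in~\cite{EKYY}, for larger $q$ and together with quadratic
large deviation bounds. The importance of the gain of $\log M$ was identified
in~\cite{HKM}. Treating a quadratic form as a martingale whose coefficients are
linear forms is classical; see for example \cite{KV,HR}. The new observation is
that the stronger induction hypothesis closes down to the critical scale, and
that it reduces all the probability to Lemma~\ref{lem:exp} below. No result of
the cited papers is used.

\section{Concentration for one row}

The first lemma is a form of the inequalities of Bennett~\cite{Ben} and
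Freedman~\cite{Fre}.

\begin{lemma}\label{lem:exp}
Let $d_1,\dots,d_n$ be complex martingale differences for a filtration
$(\mathcal F_l)$. Suppose that $|d_l|\le b$ and
$\E(|d_l|^2\mid\mathcal F_{l-1})\le\sigma_l^2$, where $b>0$ and the $\sigma_l$
are constants. Let $\sigma\ge(\sum_l\sigma_l^2)^{1/2}$. Then for all $r,L>0$,
with probability at least $1-4e^{-r}$,
\[
\Bigl|\sum_l d_l\Bigr|\le\frac{2rb}L+2e^L\sqrt r\,\sigma .
\]
\end{lemma}

\begin{proof}
First let the $d_l$ be real. Put $a=rb/L+e^L\sqrt{2r}\,\sigma$ and
$\lambda=2r/a$, so that $\lambda b\le2L$ and $\lambda^2\sigma^2\le2re^{-2L}$.
Taylor's inequality $e^\theta\le1+\theta+\frac12\theta^2e^{|\theta|}$ gives
$\E(e^{\lambda d_l}\mid\mathcal F_{l-1})\le
\exp(\frac12\lambda^2\sigma_l^2e^{2L})$. By successive conditioning and
Markov's inequality,
\[
\P\Bigl(\sum_l d_l>a\Bigr)\le
\exp\bigl(-\lambda a+\tfrac12\lambda^2\sigma^2e^{2L}\bigr)\le e^{-r}.
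\]
In general, apply this to $\pm\re d_l$ and $\pm\im d_l$. With probability at
least $1-4e^{-r}$ we get $|\sum_l d_l|\le\sqrt2\,a$, which implies the claim.
\end{proof}

From now on we assume the hypotheses of Theorem~\ref{thm:main}. Call a square
matrix $B$ \emph{tame} if
\[
|B_{jj}|\le2\quad\text{for all }j,\qquad
|B_{jl}|\le10\delta\quad\text{for all }j\ne l .
\]

\begin{lemma}\label{lem:row}
Fix $i$ and let $x=(A_{il})_{l\ne i}$. Let $B=B\T$ be a deterministic tame
complex matrix of size $N-1$ with $\frac1N\sum_l|B_{jl}|^2\le2/M$ for all $j$.
Then, with probability at least $1-8Ne^{-r}$,
\begin{equation}\label{eq:row}
\max_j|(Bx)_j|\le4\delta,\qquad
\Bigl|x\T Bx-\frac1N\tr B\Bigr|\le55\eps^2 .
\end{equation}
\end{lemma}

\begin{proof}
Label the coordinates $1,\dots,n$, where $n=N-1$, and write $x=\mu+h$ with
$\mu=\E x$. By $|\mu_l|\le f/N$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:mean}
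|(B\mu)_j|\le f\sqrt{2/M},\qquad |\mu\T B\mu|\le f^2\sqrt{2/M}.
\end{equation}

\emph{Linear forms.} Fix $j$ and $J\subset\{1,\dots,n\}$. Apply
Lemma~\ref{lem:exp} to the independent variables $B_{jl}h_l$,
$l\in J\setminus\{j\}$, with $b=10\delta/q$, $\sigma=\sqrt{2/M}$ and
$L=\frac16\log M$. The term $l=j$, if present, has modulus at most $2/q$.
So, with probability at least $1-4e^{-r}$,
\begin{equation}\label{eq:linear}
\Bigl|(B\mu)_j+\sum_{l\in J}B_{jl}h_l\Bigr|
\le\frac{\sqrt2 f}{M^{1/2}}+\frac2q+\frac{2\sqrt{2r}}{M^{1/3}}
+\frac{120\,r}{q\log M}\,\delta\le3\delta+\delta ,
\end{equation}
by \eqref{eq:small}. For each $j$, use this with $J=\{1,\dots,n\}$ and with
$J=\{1,\dots,j-1\}$. Outside an event of probability at most $8ne^{-r}$, we
obtain for all $j$
\begin{equation}\label{eq:y}
|(Bx)_j|\le4\delta\quad\text{and}\quad|y_j|\le4\delta,\qquad
\text{where }\ y_j:=(B\mu)_j+\sum_{l<j}B_{jl}h_l .
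\end{equation}

\emph{The quadratic form.} Since $B$ is symmetric,
\begin{equation}\label{eq:doob}
x\T Bx-\frac1N\tr B
=\mu\T B\mu+\sum_j\Bigl[B_{jj}\Bigl(h_j^2-\frac1N\Bigr)+2h_jy_j\Bigr].
\end{equation}
As $y_j$ depends only on $h_1,\dots,h_{j-1}$, the truncated summands
\[
d_j:=B_{jj}\Bigl(h_j^2-\frac1N\Bigr)+2h_jy_j\,\mathbf 1(|y_j|\le4\delta)
\]
are martingale differences for the filtration $(\mathcal F_j)$ generated by
$h_1,h_2,\dots$. Both $h_j^2$ and $1/N$ lie in $[0,q^{-2}]$, so
$|h_j^2-1/N|\le\delta/q$. Also $\Var(h_j^2)\le\E h_j^4\le\delta^2/N$. Hence
\[
|d_j|\le\frac{2\delta+8\delta}q,\qquad
\E\bigl(|d_j|^2\mid\mathcal F_{j-1}\bigr)^{1/2}\le\frac{2\delta+8\delta}{\sqrt N}.
\]
Apply Lemma~\ref{lem:exp} with $b=10\delta/q$, $\sigma=10\delta$ and $L=1$.
With probability at least $1-4e^{-r}$,
\begin{equation}\label{eq:mart}
\Bigl|\sum_jd_j\Bigr|\le20\Bigl(\frac{\sqrt r}q+e\Bigr)\sqrt r\,\delta
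\le55\sqrt r\,\delta ,
\end{equation}
because $\sqrt r/q\le\eps^2\le120^{-2}$.

Both \eqref{eq:y} and \eqref{eq:mart} hold with probability at least
$1-(8n+4)e^{-r}$. In that case the sum in \eqref{eq:doob} equals $\sum_jd_j$.
By \eqref{eq:mean} and \eqref{eq:param}, the modulus of \eqref{eq:doob} is then
at most $f^2\sqrt{2/M}+55\sqrt r\,\delta\le55\eps^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $A^{(i)}$ be $A$ with row and column $i$ removed, let $G^{(i)}$ be its
resolvent, and let $s=\frac1N\tr G$. We approach $z$ through the points
\[
z_k=E+\ii M/k,\qquad k=1,\dots,N,
\]
so that $z_N=z$. For every real $\xi$,
\[
\Bigl|\frac1{\xi-z_1}\Bigr|\le\frac1M\le\delta,\qquad
\Bigl|\frac1{\xi-z_{k+1}}-\frac1{\xi-z_k}\Bigr|
\le\frac{|z_{k+1}-z_k|}{\im z_{k+1}\,\im z_k}=\frac1M\le\delta .
\]
By the spectral theorem, and since $m$ is the Stieltjes transform of a
probability measure, we get:
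\begin{itemize}
\item[(C)] The functions $s$, $m$, and all entries of $G$ and $G^{(i)}$ have
modulus at most $\delta$ at $z_1$, and change by at most $\delta$ from $z_k$
to $z_{k+1}$.
\end{itemize}

\paragraph{The good event.}
Fix $i$ and $k$. The matrix $B=G^{(i)}(z_k)$ is symmetric and independent of
$x=(A_{il})_{l\ne i}$. If it is tame, the resolvent identity
$B-B^*=2\ii(\im z_k)BB^*$ gives
\[
\frac1N\sum_l|B_{jl}|^2=\frac{\im B_{jj}}{N\im z_k}\le\frac2M .
\]
Apply Lemma~\ref{lem:row} conditionally on $A^{(i)}$. The probability that $B$
is tame and \eqref{eq:row} fails is at most $8Ne^{-r}$. A union bound over $i$
and $k$ gives an event of probability at least $1-8N^3e^{-r}$ on which
\emph{\eqref{eq:row} holds for every $B=G^{(i)}(z_k)$ that is tame}.
Fix a realization in this event.

We show by induction on $k$ that $G(z_k)$ and all $G^{(i)}(z_k)$ are tame. For
$k=1$ this follows from (C). Suppose that it holds at $z_1,\dots,z_k$.

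\paragraph{Step 1: Schur's formula.}
Work at a point $z_\nu$ with $\nu\le k$. Fix $i$, and let $B=G^{(i)}(z_\nu)$
and $x=(A_{il})_{l\ne i}$. Block inversion gives, for $j,l\ne i$,
\[
\frac1{G_{ii}}=A_{ii}-z_\nu-x\T Bx,\qquad G_{ij}=-G_{ii}(Bx)_j,\qquad
G_{jl}-B_{jl}=G_{ii}(Bx)_j(Bx)_l .
\]
By \eqref{eq:row} and $|G_{ii}|\le2$, the last two identities yield
\begin{equation}\label{eq:off}
|G_{ij}|\le8\delta,\qquad |G_{jl}-B_{jl}|\le32\delta^2\le\delta .
\end{equation}
In particular $|s-\frac1N\tr B|\le\frac2N+\delta\le3\delta$. Moreover
$|A_{ii}|\le\frac1q+\frac fN\le\delta$. By \eqref{eq:row}, the first identity
therefore reads
\begin{equation}\label{eq:Y}
\frac1{G_{ii}}=-z_\nu-s+Y_i,\qquad |Y_i|\le55\eps^2+4\delta\le60\eps^2 .
\end{equation}
Multiplying by $G_{ii}$ and averaging over $i$, we find
$|s^2+z_\nu s+1|\le120\eps^2$.

\paragraph{Step 2: Stability.}
Put $u_\nu=s(z_\nu)-m(z_\nu)$ and $w_\nu=2m(z_\nu)+z_\nu$. The equation for $m$
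gives $s^2+z_\nu s+1=u_\nu(u_\nu+w_\nu)$ and $w_\nu^2=(z_\nu-2)(z_\nu+2)$.
Thus $|w_\nu|$ decreases as $\nu$ increases, and
\begin{equation}\label{eq:prod}
|u_\nu|\,|u_\nu+w_\nu|\le(11\eps)^2\qquad(\nu\le k).
\end{equation}
We claim that $|u_k|\le34\eps$. We may suppose that $|u_k|>11\eps$. Let
$\nu\le k$ be the first index with $|u_\nu|>11\eps$. By (C),
$|u_\nu|\le11\eps+2\delta\le12\eps$. By \eqref{eq:prod}, both $|u_\nu+w_\nu|$
and $|u_k+w_k|$ are at most $11\eps$. Hence
\[
|u_k|\le11\eps+|w_k|\le11\eps+|w_\nu|\le22\eps+|u_\nu|\le34\eps .
\]

\paragraph{Step 3: Closing the induction.}
At $z_k$, equation \eqref{eq:Y} and $1/m=-z_k-m$ give
\begin{equation}\label{eq:diag}
|G_{ii}-m|=|mG_{ii}|\,\Bigl|\frac1m-\frac1{G_{ii}}\Bigr|
\le2\,|u_k-Y_i|\le68\eps+120\eps^2\le70\eps .
\end{equation}
By \eqref{eq:off} and \eqref{eq:diag}, the diagonal entries of $G(z_k)$ and of
every $G^{(i)}(z_k)$ have modulus at most $1+70\eps+\delta\le2-\delta$. Their
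off-diagonal entries have modulus at most $9\delta$. If $k<N$, then (C) shows
that all these matrices are tame at $z_{k+1}$. This completes the induction.

Consequently \eqref{eq:off} and \eqref{eq:diag} hold at $z_N=z$, which proves
Theorem~\ref{thm:main}. \qed

\end{document}
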